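\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Quantum expansion formulas for $SL_n$]{On quantum cluster algebras from triangulated surfaces:\\ closed valuations and expansion formulas for $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum cluster algebras attached to $SL_n$ and a marked surface, allowing any coefficients and any quantization. For every $n\geq 2$, we expand each quantum cluster variable of one triangulation in the cluster of another, as a cancellation-free sum over single or double matchings. The power of $q$ is an explicit quadratic function of the matching. This extends Huang's theorem, which treats $n=2$ and defines that power recursively. The main tool is a formula, valid for skew-symmetrizable quantum cluster algebras, which pushes quantum Laurent expansions down coverings with left-orderable group.
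\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster algebras are due to Fomin and Zelevinsky \cite{FZ1}, and their quantizations to Berenstein and Zelevinsky \cite{BZ}. Every quantum cluster variable is a Laurent polynomial in every quantum cluster. For skew-symmetric exchange matrices, Davison \cite{Da} showed by Hodge theory that the coefficients lie in $\N[q^{\pm1/2}]$. One would like to know what these coefficients count.

For cluster algebras from surfaces \cite{FST}, the commutative answer is given by perfect matchings of snake graphs \cite{MS,MSW}. Matchings also solve the octahedron recurrence \cite{Sp} and compute twisted Pl\"ucker coordinates \cite{MaS}. Surface cluster algebras are the case $n=2$ of the cluster algebras that Fock and Goncharov \cite{FG} attach to $SL_n$ and a marked surface. For general $n$, commutative recurrences, path formulas for a flip and counts of monomials are obtained in \cite{DI}.

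In the quantum case, \c{C}anak\c{c}\i\ and Lampe \cite{CL} found explicit formulas in type $A$ and in the Kronecker type. Huang \cite{H} treated all unpunctured surfaces, with any coefficients and quantization, and proved
\[
X_\gamma=\textstyle\sum_{P}q^{v(P)/2}X^T(P).
\]
Here $P$ runs over the perfect matchings of a snake graph. The valuation $v$ is defined by a recursion, and \cite{H} asks for an explicit formula. The theorem was extended to punctures and orbifolds in \cite{H1,H2}. See \cite{XY} for an approach by submodules and \cite{BR} for a noncommutative expansion. All these results concern $n=2$.

Our aim is to prove such a formula for every $n$, with the valuation in closed form. Theorem \ref{main} expands every quantum Fock--Goncharov coordinate of a triangulation $T'$ in the cluster of a triangulation $T$. Coordinates on arcs are sums over perfect matchings, and coordinates inside triangles are sums over double matchings. The valuation is the quadratic function \eqref{val}, built from an ordering of the fundamental group. We also answer the question of \cite{H} for the valuation defined there (Proposition \ref{huang}).

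The idea is to work on the universal cover, where no valuation is needed, and to recover the powers of $q$ on the way down. The descent does not depend on surfaces. Theorem \ref{cover} carries it out for any covering of a skew-symmetrizable matrix with left-orderable group, along any mutation sequence that lifts.

Sections \ref{pre1} and \ref{pre2} contain the background and the definitions. The results are stated in Section \ref{results}. Theorem \ref{cover} is proved in Section \ref{pf1}. We compare the matchings of related graphs in Section \ref{compare}, and deduce Theorem \ref{main} in Section \ref{pf2}. Section \ref{remarks} discusses related work and the limits of our results.

Throughout, $u=q^{1/2}$ and $[x]_+=\max(x,0)$, taken entrywise on vectors. We write $\Z^{(I)}$ for the free abelian group with basis $\alpha_i$, $i\in I$.

\section{Preliminaries on quantum cluster algebras}\label{pre1}

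\subsection{Quantum seeds}
We follow \cite{BZ}. Let $I\subset\wh I$ be finite sets. A quantum seed has an integer $\wh I\times I$ matrix $\wh B=(b_{ij})$ and a skew-symmetric integer form $\Lambda$ on $\Z^{\wh I}$. The columns $\wh b_k$ satisfy $\Lambda(\wh b_k,\xi)=d_k\xi_k$ for positive integers $d_k$. The $I\times I$ part $B$ then satisfies $d_ib_{ij}=-d_jb_{ji}$, and $\wh B$ is injective. The quantum torus has a basis $X^\xi$, with $X^\xi X^{\xi'}=u^{\Lambda(\xi,\xi')}X^{\xi+\xi'}$. Mutation at $k\in I$ replaces $\wh B$ by $\mu_k\wh B$ and $X^{\alpha_k}$ by
\[
X^{-\alpha_k+[\wh b_k]_+}+X^{-\alpha_k+[-\wh b_k]_+}.
\]
By the quantum Laurent phenomenon, every quantum cluster variable lies in the torus of every seed. For any $B$ and $(d_i)$ as above there is a quantum seed with principal coefficients.

\subsection{Laurent expansions under mutation}
We use an unnormalized version of quantum $F$-polynomials \cite{Tr}. For $\lambda\geq0$ put
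\[
E^d_\lambda(t)=\prod_{j=1}^{\lambda}\bigl(1+u^{d(\lambda+1-2j)}t\bigr),\qquad E^d_{-\lambda}(t)=E^d_\lambda(t)^{-1}.
\]
For all $\lambda\in\Z$ we have $E^d_\lambda(t)=\Psi(u^{-d\lambda}t)/\Psi(u^{d\lambda}t)$, where $\Psi(t)=\prod_{j\geq0}(1+u^{d(2j+1)}t)$. Hence, for integers $\lambda_j$ of arbitrary signs, telescoping gives
\begin{equation}\label{tele}
E^d_{\lambda_1+\dots+\lambda_N}(t)=\prod_{j=1}^N E^d_{\lambda_j}\Bigl(u^{d(\sum_{i<j}\lambda_i-\sum_{i>j}\lambda_i)}\,t\Bigr).
\end{equation}

A \emph{pair} for $B$ is $(g,F)$, where $g\in\Z^{(I)}$ and $F=\sum_ec_ey^e$ is a Laurent polynomial over $\Z[u^{\pm1}]$ in commuting variables $y_i$, $i\in I$. Its \emph{support} is the set of indices occurring in $g$ or $F$. We call $(g,F)$ and $(g+Be_0,y^{-e_0}F)$ \emph{equivalent}.

Let $B'=\mu_kB$, let $b_k$ be the $k$-th column of $B$, and put
\[
\varphi(\xi)=\xi+\xi_k\bigl(-2\alpha_k+[-b_k]_+\bigr),\qquad
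\psi(e)=e+\Bigl(-2e_k+\sum_j[b_{kj}]_+e_j\Bigr)\alpha_k .
\]
Write $\langle e,\xi\rangle=\sum_id_ie_i\xi_i$. The rule for matrix mutation and the equality $d_j[-b_{jk}]_+=d_k[b_{kj}]_+$ give
\begin{equation}\label{dual}
\varphi B'=B\psi,\qquad \langle\psi e,\varphi\xi\rangle=\langle e,\xi\rangle .
\end{equation}
The \emph{pull-back} of a pair for $B'$ is
\[
\mu_k^*\Bigl(g',\sum_ec'_ey^e\Bigr)=\Bigl(\varphi g',\ \sum_ec'_e\,y^{\psi e}\,E^{d_k}_{(g'+B'e)_k}(y_k)\Bigr).
\]
Its second member is a priori a rational function, which we expand in increasing powers of $y_k$. By \eqref{dual}, pull-back respects equivalence.

Let $Z$ be the $l$-th variable of the seed reached by mutating at $k_1,\dots,k_s$ in turn. The \emph{pair of $Z$} is $\mu_{k_1}^*\cdots\mu_{k_s}^*(\alpha_l,1)$.

\begin{Lemma}\label{pair}
Let $(g,F)$ be the pair of $Z$. Then $F=\sum c_ey^e$ is a Laurent polynomial, invariant under $u\mapsto u^{-1}$. For any coefficients and quantization,
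\[
Z=\textstyle\sum_ec_eX^{\wh g+\wh Be}
\]
for some $\wh g\in\Z^{\wh I}$ extending $g$.
\end{Lemma}

\begin{proof}
Consider one mutation, at $k$, and mark the mutated seed by primes. Extend $\varphi$ to $\Z^{\wh I}$ by using $\wh b_k$. Then $\varphi\wh B'=\wh B\psi$ and $\Lambda'(\xi,\xi')=\Lambda(\varphi\xi,\varphi\xi')$. Put
\[
R(\xi)=X^{\varphi\xi}\,E^{d_k}_{\xi_k}\bigl(u^{-d_k\xi_k}X^{\wh b_k}\bigr).
\]
By \eqref{tele}, $R(\xi)R(\xi')=u^{\Lambda'(\xi,\xi')}R(\xi+\xi')$. The $R(\alpha_i)$ are the variables of the mutated seed, so $R(\xi)=(X')^\xi$. Expanded in powers of $X^{\wh b_k}$, this says that $(X')^\xi$ is obtained from $E^{d_k}_{\xi_k}(t)$ by replacing $t^j$ with $X^{\varphi\xi+j\wh b_k}$.

The formula for $Z$ now follows by induction on $s$. At each step $F$ has finitely many terms, by the Laurent phenomenon and the injectivity of $\wh B$. Finally, each $E^d_\lambda$ is invariant under $u\mapsto u^{-1}$.
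\end{proof}

Taking principal coefficients, we see that $(g,F|_{u=1})$ is equivalent to the $g$-vector and $F$-polynomial of \cite{FZ4}.

\subsection{Coverings}\label{coverings}
Let $G$ be a left-orderable group. We fix a subset $G_+$, closed under multiplication, with $G=G_+\sqcup\{1\}\sqcup G_+^{-1}$. Let $\sgn(h)$ be $1,0,-1$ on these three parts. For a free group there is an explicit choice, due to Magnus. Send the generators to $1+t_i$, with noncommuting $t_i$, and take the sign of the first nonzero coefficient of $h-1$ in degree-lexicographic order.

Let $G$ act freely on a set $\wt I$, with finite quotient $\pi:\wt I\to I$. We extend $\pi$ linearly and put $d_i=d_{\pi i}$. A \emph{covering} of $B$ is a $G$-invariant integer $\wt I\times\wt I$ matrix $\wt B$, with finitely many nonzero entries in each column, such that $d_i\wt b_{ij}=-d_j\wt b_{ji}$ and $\pi\wt B=B\pi$. Compare \cite{HL}. We call $k\in I$ \emph{admissible} if
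\begin{enumerate}[({A}1)]
\item $\wt b_{ij}=0$ for all $i,j\in\pi^{-1}(k)$;
\item for each $j\in\wt I$, the entries $\wt b_{ij}$ with $i\in\pi^{-1}(k)$ are all $\geq0$ or all $\leq0$.
\end{enumerate}
By (A1), the mutations at the elements of $\pi^{-1}(k)$ commute, and so do their maps $\varphi$, their maps $\psi$ and their pull-backs. Performing all of them gives a $G$-invariant matrix $\wt B'$, $G$-equivariant maps $\wt\varphi,\wt\psi$ satisfying \eqref{dual}, and a pull-back $\wt\mu_k^*$. Only finitely many factors act on any given vector or pair. By (A2),
\[
\pi\wt\varphi=\varphi\pi,\qquad\pi\wt\psi=\psi\pi .
\]
Hence $\wt B'$ is a covering of $\mu_kB$.

A sequence $k_1,\dots,k_s$ is \emph{admissible} if each index is admissible when its turn comes. In that case we choose $\wt l\in\pi^{-1}(l)$ and call $\wt\mu_{k_1}^*\cdots\wt\mu_{k_s}^*(\alpha_{\wt l},1)$ the \emph{lifted pair} of $Z$.

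\begin{Lemma}\label{finite}
The lifted pair is the pair of a cluster variable of a finite principal submatrix of $\wt B$.
\end{Lemma}

\begin{proof}
Measure distances in the graph of $\wt B$, and centre all balls at $\wt l$. Let $\wt B_0,\dots,\wt B_s$ be the successive matrices. Choose $C$ so that their nonzero entries join indices at distance at most $C$. Each step enlarges the support of a pair by at most $C$. So mutations outside the ball of radius $(s+1)C$ do not act on the pairs.

Put $R_j=(2s+2-j)C$. At step $j$, mutate only at the elements of $\pi^{-1}(k_j)$ in the ball of radius $R_j$. By induction, after this step the rows and columns indexed by the ball of radius $R_{j+1}$ agree with those of $\wt B_j$. Thus the truncated sequence produces the same pairs, and it takes place in the finite ball of radius $R_0$.
\end{proof}

For $i,j\in\wt I$, put $\varepsilon(i,j)=\sgn(h)$ if $j=hi$, and $\varepsilon(i,j)=0$ if $\pi i\neq\pi j$. The relation $\varepsilon(i,j)=1$ is a total order on each fibre of $\pi$.

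\section{Preliminaries on $SL_n$ and marked surfaces}\label{pre2}

\subsection{Bipartite graphs and seeds}\label{graphs}
Fix $n\geq2$. Let $\Sigma$ be a compact connected oriented surface with a nonempty finite set of marked points, meeting every boundary component. Punctures are allowed. We only use ideal triangulations without self-folded triangles, and flips between such triangulations. Let $T$ and $T'$ be joined by a sequence of such flips. If $\Sigma$ is unpunctured, this puts no restriction on $T$ and $T'$ \cite{FST}.

Let $G$ be the fundamental group of $\Sigma$ with the punctures removed. It is free, and we fix $G_+$. Lift $T$ to a triangulation $\wt T$ of the universal cover. Its dual graph is a tree. A \emph{polygon} $\Pi$ of $\wt T$ is the union of the triangles in a finite subtree.

A \emph{weight} of degree $j$ is a formal sum $z=\sum z_p\,p$ of $j$ vertices of $\wt T$. A \emph{label} of $\wt T$ is a weight of degree $n$ whose support is the vertex set of an edge or of a triangle. It is \emph{mutable} unless it lies on the boundary of the surface. The group $G$ acts freely on the set $\wt I$ of mutable labels.

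We recall the plane bipartite graph $\Gamma_\Pi$ of \cite{Go}. Its white vertices are the weights of degree $n-1$ supported in a triangle of $\Pi$. Its black vertices are the symbols $(abc,w)$, where $abc$ is a triangle of $\Pi$ and $w$ is a weight of degree $n-2$ supported in it. The vertex $(abc,w)$ is joined to $w+a$, $w+b$ and $w+c$. To draw the graph, cut each triangle into $(n-1)^2$ small ones. Their corners are the white vertices, and each upright small triangle contains a black vertex.

The regions into which $\Gamma_\Pi$ cuts $\Pi$ correspond to the labels. The edge $\eta$ from $(abc,w)$ to $w+c$ separates the regions $w+c+a$ and $w+c+b$. We put $\ell(\eta)=w+a+b$, the third region at that black vertex. Labels of $\Pi$ not on its sides are called \emph{inner}. They are the bounded faces of $\Gamma_\Pi$.

Cross each edge by an arrow having the black end on its left. Doing this in all triangles of $\wt T$, put $\wt b_{ff'}=\#\{f\to f'\}-\#\{f'\to f\}$ for $f,f'\in\wt I$. This matrix $\wt B^T$ covers a matrix $B^T$, the Fock--Goncharov exchange matrix. Its overall sign is a matter of the or/ientation of $\Sigma$. For $n=2$ it is the signed adjacency matrix.

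Let $\mathcal A_q$ be any quantum cluster algebra having a seed $(X^T,\wh B,\Lambda)$ with $B=B^T$. We assume that all $d_i$ are equal to one number $d$, which is automatic when the quiver of $B^T$ is connected. The frozen rows and $\Lambda$ are otherwise arbitrary.

A flip is realized by the following moves; see \cite[\S10]{FG} and \cite[\S1.2]{Go}. Let $p_1p_2p_3p_4$ be a quadrilateral with diagonal $p_1p_3$. The \emph{level} of a weight supported in it is the sum of its coefficients at $p_2$ and $p_4$. For $j=0,\dots,n-2$ in turn, perform (M1) and then (M2).
\begin{enumerate}[({M}1)]
\item For each $w$ of degree $n-2$ and level $j$, replace $(p_1p_2p_3,w)$ and $(p_1p_3p_4,w)$ by $(p_1p_2p_4,w)$ and $(p_2p_3p_4,w)$. This is a \emph{square move} at the face $w+p_1+p_3$, which is renamed $w+p_2+p_4$.
\item For each $x$ of degree $n-3$ and level $j$, the white vertex $x+p_1+p_3$ now has just the neighbours $(p_1p_2p_4,x+p_3)$ and $(p_2p_3p_4,x+p_1)$. Contract these three vertices to one. Then expand it to $(p_1p_2p_3,x+p_4)$ and $(p_1p_3p_4,x+p_2)$, joined by a new white vertex $x+p_2+p_4$.
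\end{enumerate}
The result is the graph of the flipped triangulation. A move (M2) leaves the matrix unchanged. A move (M1) is the mutation at $w+p_1+p_3$, whose four neighbours $w+p_i+p_{i+1}$, $i\in\Z/4$, are alternately incoming and outgoing. For a flip of $T$, we do each move in all lifts of the quadrilateral at once.

\begin{Lemma}\label{adm}
The mutation sequence of a flip is admissible.
\end{Lemma}

\begin{proof}
The lifts of the quadrilateral have disjoint interiors. The mutated label is interior to one of them, and its neighbours lie in that closed quadrilateral. This gives (A1).

If (A2) fails, two consecutive neighbours $w+p_{i-1}+p_i$ and $w+p_i+p_{i+1}$ lie in one orbit. Then both lie on sides of the quadrilateral, so the sides $p_{i-1}p_i$ and $p_ip_{i+1}$ project to the same arc. The triangle $p_{i-1}p_ip_{i+1}$ occurs before or after the flip, and it projects to a self-folded triangle. This is excluded.
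\end{proof}

Following the flips from $T$ to $T'$ gives a seed of $\mathcal A_q$. For a mutable label $m$ of $\wt T'$, we denote by $X_m$ its variable indexed by the orbit of $m$.

\subsection{Matchings}
Let $m$ be a label of $\wt T'$, and put $r=|\supp m|-1\in\{1,2\}$. Choose a polygon $\Pi$ of $\wt T$ whose vertices include $\supp m$. Write $p^+$ for the vertex of $\Pi$ following $p$ counterclockwise. For $p\in\supp m$, the \emph{$p$-terminals} are the white vertices
\[
(n-1-j)\,p+j\,p^+,\qquad 0\leq j<n-m_p .
\]

\begin{Definition}
An \emph{$m$-matching} is a function $P$ from the edges of $\Gamma_\Pi$ to $\N$ whose sum is $r-1$ at each terminal and $r$ at every other vertex. When $r=2$, the edges with $P=1$ form disjoint cycles and paths between terminals, and we require that no path join two $p$-terminals with the same $p$. Let $o(P)$ be the number of these cycles, with $o(P)=0$ when $r=1$. Denote the set of $m$-matchings by $\cP(\Gamma_\Pi)$.
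\end{Definition}

For $r=1$ these are the perfect matchings of $\Gamma_\Pi$ with the terminals deleted. The \emph{exponent vector} of $P$ is
\begin{equation}\label{gP}
g(P)=\sum_\eta P(\eta)\,\alpha_{\ell(\eta)}-r\sum_{f\text{ inner}}\alpha_f-\sum_{p\in\supp m}\ \sum_{j=1}^{n-m_p-1}\alpha_{(n-j)p+jp^+},
\end{equation}
where the coordinates at non-mutable labels are discarded. Black vertices are trivalent, so for an inner label $f$ this reads
\begin{equation}\label{gf}
g_f(P)=-r+\sum_{\eta\text{ on }f}\Bigl(\frac r2-P(\eta)\Bigr).
\end{equation}

Let $P_0$ be an integer-valued function with the same vertex sums as $P$. By planarity there is a unique integer function $e(P)$ on faces, zero on the outer face, such that
\[
P(\eta)-P_0(\eta)=e_f(P)-e_{f'}(P)\quad\text{whenever the arrow }f\to f'\text{ crosses }\eta .
\]
We call it the \emph{height} of $P$ over $P_0$. By \eqref{gf},
\begin{equation}\label{gBe}
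g(P)-g(P_0)=\wt B^Te(P)
\end{equation}
at all inner labels. Lemma \ref{ear} will show that none of these data depends on $\Pi$. So \eqref{gBe} holds at every mutable label.

For $j\in I$ let $y_j^T=\prod_{i\notin I}x_i^{b_{ij}}$ be the commutative coefficient, and let $\oplus$ be tropical addition of monomials in the frozen variables. As in \cite{H}, we let $X^T(P)$ be the basis element of the quantum torus which specializes at $q=1$ to
\[
x^{\pi g(P)}\,(y^T)^{\pi e(P)}\Big/\textstyle\bigoplus_{P'\in\cP(\Gamma_\Pi)}(y^T)^{\pi e(P')} .
\]
It does not depend on $P_0$.

\section{Quantum Laurent expansions}\label{results}

We begin with an arbitrary skew-symmetrizable $B$ and a covering $\wt B$ as in Section \ref{coverings}. For $g,e\in\Z^{(\wt I)}$ put
\[
Q_g(e)=\sum_{i,j\in\wt I}\varepsilon(i,j)\,d_i\,e_i\,\bigl(g+\tfrac12\wt Be\bigr)_j .
\]
This is an integer, as we check in Section \ref{pf1}. The \emph{push-forward} of a pair for $\wt B$ is
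\[
\pi_*\Bigl(g,\sum_ec_ey^e\Bigr)=\Bigl(\pi g,\ \sum_ec_e\,q^{Q_g(e)/2}\,y^{\pi e}\Bigr).
\]

\begin{Theorem}\label{cover}
Let $Z$ be a quantum cluster variable reached by an admissible sequence.
\begin{enumerate}[$(1)$]
\item The pair of $Z$ is the push-forward of its lifted pair.
\item Let $(g,F)$ be equivalent to the lifted pair, where $F$ is a polynomial with nonzero constant term. Then $\pi_*(g,F)$ is equivalent to the pair of $Z$.
\end{enumerate}
\end{Theorem}

In particular, a commutative computation upstairs can determine the whole quantum expansion downstairs.

\begin{Corollary}\label{free}
Suppose also that all $d_i$ are equal. Let $g$ be the $g$-vector of the lifted commutative cluster variable, and suppose its $F$-polynomial is $\sum_{e\in S}y^e$ for a set $S$. Then, for any coefficients and quantization,
\[
Z=\textstyle\sum_{e\in S}q^{Q_g(e)/2}X^{\wh g+\wh B\pi e}
\]
for some $\wh g$ extending $\pi g$.
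\end{Corollary}

\begin{proof}
By Lemma \ref{finite} and \cite{Da}, the coefficients of the lifted pair lie in $\N[u^{\pm1}]$. They are invariant under $u\mapsto u^{-1}$ and are at most $1$ at $u=1$. So they equal $0$ or $1$. Skew-symmetric $F$-polynomials have constant term $1$ \cite[Theorem 1.7]{DWZ}. Now apply Theorem \ref{cover}(2) and Lemma \ref{pair}.
\end{proof}

We come to the main theorem.

\begin{Theorem}\label{main}
Let $n\geq2$, and let $\Sigma$, $T$, $T'$ and $\mathcal A_q$ be as in Section \ref{graphs}. Let $m$ be a mutable label of $\wt T'$, and let $\Pi$ be a polygon of $\wt T$ whose vertices include $\supp m$.
\begin{enumerate}[$(1)$]
\item There is a unique $P_-\in\cP(\Gamma_\Pi)$ over which every $m$-matching has nonnegative height.
\item Measure heights over $P_-$, and define the \emph{valuation}
\begin{equation}\label{val}
v(P)=\frac d2\sum_{f,f'\in\wt I}\varepsilon(f,f')\,e_f(P)\,\bigl(g_{f'}(P)+g_{f'}(P_-)\bigr).
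\end{equation}
Then the Laurent expansion of $X_m$ in the quantum cluster $X^T$ is
\[
X_m=\sum_{P\in\cP(\Gamma_\Pi)}\bigl(q^{d/2}+q^{-d/2}\bigr)^{o(P)}\,q^{v(P)/2}\,X^T(P).
\]
\end{enumerate}
\end{Theorem}

If $m$ lies on an arc, then $o(P)=0$, and the formula has exactly the shape of the one in \cite{H}. The proof of Theorem \ref{main} does not use \cite{Da}. It therefore gives a combinatorial proof that the Laurent coefficients of all the $X_m$ lie in $\N[q^{\pm1/2}]$.

\begin{Example}
Let $n=2$ and $d=1$, and let $\Sigma$ be the annulus with one marked point on each boundary component. The arcs of $\wt T$ are $f_j$, $j\in\Z$, and the positive generator of $G$ sends $f_j$ to $f_{j+2}$. Take the arc crossing $f_1,\dots,f_5$, with the orientation for which $g(P_-)=\alpha_{f_3}-\alpha_{f_2}-\alpha_{f_4}$. The thirteen heights are the indicator functions of the following sets:
\[
\begin{array}{c|ccccccccccccc}
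\text{set}&\emptyset&2&4&24&12&45&124&234&245&1234&1245&2345&12345\\\hline
v&0&-1&1&0&-1&1&-2&0&2&-2&0&2&0
\end{array}
\]
The coefficients $q^{1/2}+q^{-1/2}$ and $q+1+q^{-1}$ each appear twice, in agreement with the example in \cite[\S5]{H}.
\end{Example}

\begin{Example}
Let $n=3$, let $\Sigma=\Pi$ be a quadrilateral with vertices $1,2,3,4$ and diagonal $13$, and write weights as words. For $m=124$ the terminals are $11,12;\ 22,23;\ 44,14$. There are two $m$-matchings. Before the frozen coordinates are discarded, \eqref{gP} gives them the monomials $x_{123}x_{114}/x_{113}$ and $x_{134}x_{112}/x_{113}$. These are the two terms of the exchange relation. Cycles appear, for instance, in a hexagon with a central triangle, when $m$ is the sum of the other three vertices.
\end{Example}

\section{Proof of Theorem \ref{cover}}\label{pf1}

For $e,\xi\in\Z^{(\wt I)}$ put
\[
\{e,\xi\}=\sum_{i,j}\varepsilon(i,j)\,d_ie_i\xi_j=\sum_{h\in G}\sgn(h)\,\langle he,\xi\rangle ,
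\]
so that $Q_g(e)=\{e,g\}+\frac12\{e,\wt Be\}$. The form $\langle e,\wt Be'\rangle$ is skew-symmetric and $G$-invariant, and $\sgn(h^{-1})=-\sgn(h)$. Therefore
\[
\{e,\wt Be'\}=\sum_{h\in G_+}\bigl(\langle he,\wt Be'\rangle+\langle he',\wt Be\rangle\bigr).
\]
This form is symmetric, and it is even when $e=e'$. Hence $Q_g$ is integer-valued, and
\begin{equation}\label{cocycle}
Q_g(e+e')=Q_g(e)+Q_{g+\wt Be}(e').
\end{equation}

\begin{Lemma}\label{commute}
If $k$ is admissible, then $\pi_*\wt\mu_k^*=\mu_k^*\pi_*$.
\end{Lemma}

\begin{proof}
By linearity it suffices to treat a pair $(g',y^e)$ for $\wt B'$. We work with power series in finitely many of the variables $y_i$, $i\in\pi^{-1}(k)$. Put $g=\wt\varphi g'$ and $\xi=g'+\wt B'e$. The first members of the two sides agree, since $\pi\wt\varphi=\varphi\pi$.

By \eqref{dual} and equivariance, $\{\wt\psi\,\cdot\,,\wt\varphi\,\cdot\,\}=\{\,\cdot\,,\,\cdot\,\}$. Writing $Q'$ for the function defined by $\wt B'$, we get
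\[
Q_g(\wt\psi e)=Q'_{g'}(e),\qquad g+\wt B\wt\psi e=\wt\varphi\xi .
\]
List the elements of $\pi^{-1}(k)$ at which $\xi$ is nonzero as $i_1,\dots,i_N$, in increasing order, and put $\lambda_j=\xi_{i_j}$. The second member of $\wt\mu_k^*(g',y^e)$ is
\begin{equation}\label{up}
y^{\wt\psi e}\prod_{j=1}^NE^{d_k}_{\lambda_j}(y_{i_j}).
\end{equation}

Let $\nu=\sum_j\nu_j\alpha_{i_j}$. By (A1), $\{\nu,\wt B\nu\}=0$, and $\wt\varphi\xi$ equals $-\xi$ on $\pi^{-1}(k)$. So \eqref{cocycle} gives
\[
Q_g(\wt\psi e+\nu)=Q'_{g'}(e)+\sum_j\nu_j\,d_k\Bigl(\sum_{j'<j}\lambda_{j'}-\sum_{j'>j}\lambda_{j'}\Bigr).
\]
Thus pushing forward \eqref{up} rescales its factors exactly as in \eqref{tele}. The result is
\[
u^{Q'_{g'}(e)}\,y^{\psi\pi e}\,E^{d_k}_{\lambda_1+\dots+\lambda_N}(y_k).
\]
Since $\sum_j\lambda_j=(\pi g'+B'\pi e)_k$, this is the second member of $\mu_k^*\pi_*(g',y^e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
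We have $\pi_*(\alpha_{\wt l},1)=(\alpha_l,1)$. All intermediate lifted pairs are Laurent polynomials by Lemma \ref{finite}. So (1) follows from Lemma \ref{commute}.

For (2), let $(\wt g,\wt F)$ be the lifted pair, and write $(g,F)=(\wt g+\wt Be_0,y^{-e_0}\wt F)$. By \eqref{cocycle} and (1), $\pi_*(g,F)$ is equivalent to the pair of $Z$ with its second member multiplied by $u^{-Q_{\wt g}(e_0)}$.

As $F$ is a polynomial, $e_0$ is the only exponent of $\wt F$ with image $\pi e_0$. Let $c\neq0$ be its coefficient. Then $cu^{Q_{\wt g}(e_0)}$ is a coefficient in the pair of $Z$. Both $c$ and $cu^{Q_{\wt g}(e_0)}$ are invariant under $u\mapsto u^{-1}$ by Lemma \ref{pair}. Hence $Q_{\wt g}(e_0)=0$.
\end{proof}

\section{Comparison of $\cP(\Gamma)$ and $\cP(\Gamma')$}\label{compare}

\subsection{Removing a triangle}

\begin{Lemma}\label{ear}
Let $abc$ be a triangle of $\Pi$ with $b=a^+$, $c=b^+$ and $b\notin\supp m$. Put $J=n-m_a$ if $a\in\supp m$, and $J=0$ otherwise.
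\begin{enumerate}[$(1)$]
\item In every $m$-matching, the edges from $(abc,w)$ to $w+a$, $w+b$, $w+c$ have multiplicities $(0,r-1,1)$ if $w_a\geq n-J$, and $(0,r,0)$ otherwise.
\item Suppose $\Pi\neq abc$, and let $\Pi'$ be obtained by removing $abc$. Then restriction is a bijection $\cP(\Gamma_\Pi)\to\cP(\Gamma_{\Pi'})$ preserving $g$, $o$ and heights.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We use descending induction on $w_b$. Let $t\geq1$, and assume the claim for $w_b\geq t$. Consider a white vertex $z$ with $z_b=t$. If $z_a\geq n-J$, then either $z$ is an $a$-terminal, or it receives one unit from $(abc,z-c)$. Otherwise it is not a terminal and receives nothing from the black vertices with $w_b=t$. So its edge to $(abc,z-b)$ has multiplicity $r-1$ in the first case and $r$ in the second.

Hence the black vertices with $w_b=t-1$ and $w_c=0,\dots,J-1-t$ each have one unit left, and the others have none. That unit goes to a white vertex with $z_b=t-1$ and $z_c\in\{w_c,w_c+1\}$.

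No unit can go to the white vertex with $z_c=0$, which is an $a$-terminal, and no two units can go to the same vertex. For $r=1$ this follows from the vertex sums. For $r=2$, the induction hypothesis joins these black vertices to distinct $a$-terminals by edges of multiplicity one, so either event would create a forbidden path. Therefore every unit goes to $w+c$.

(2) On the side $ac$, the white vertices receiving a unit are $(n-1-j)a+jc$ with $1\leq j<J$. When $J>0$, these and $(n-1)a$ are the $a$-terminals of $\Pi'$. The triangle only prolongs the paths ending there and adds no cycle. This gives the bijection and the claims about $o$ and heights.

The contribution of the triangle to the first sum in \eqref{gP} is
\begin{equation}\label{earsum}
r\sum_{f_a,f_c\geq1}\alpha_f+\sum_{j=1}^{J-1}\bigl(\alpha_{(n-j)a+jb}-\alpha_{(n-j)a+jc}\bigr),
\end{equation}
where $f$ runs over the labels of $abc$. The last sum comes from telescoping $\alpha_{w+a+b}-\alpha_{w+a+c}$ over the $w$ with $w_a=n-1-j$. The expression \eqref{earsum} cancels the change in the other two sums of \eqref{gP}.
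\end{proof}

Any two choices of $\Pi$ lie in a third one, from which both are obtained by such removals. So the choice of $\Pi$ is immaterial.

\subsection{When $m$ is a label of $\wt T$}

\begin{Lemma}\label{base}
If $m$ is a label of $\wt T$, there is exactly one $m$-matching $P$. It satisfies $o(P)=0$ and $g(P)=\alpha_m$.
\end{Lemma}

\begin{proof}
By Lemma \ref{ear} we may take $\Pi$ to be a single triangle $abc$, listed counterclockwise.

Suppose $r=1$, and let $\supp m=\{a,c\}$. Lemma \ref{ear}(1), with $J=m_c$, leaves one candidate. The white vertices on $ac$ which it misses are $(n-1)a$ and the $c$-terminals, so it is an $m$-matching. By \eqref{earsum} and \eqref{gP},
\[
g(P)=\sum_{j=1}^{n-1}\alpha_{(n-j)a+jc}-\sum_{j=1}^{m_c-1}\alpha_{(n-j)a+jc}-\sum_{j=1}^{m_a-1}\alpha_{(n-j)c+ja}=\alpha_m .
\]

Suppose now that $r=2$.

\emph{Uniqueness.} Counting terminals shows that an $m$-matching $P$ has $m_a$ paths between $b$-terminals and $c$-terminals. By planarity they end at the first $m_a$ of the $c$-terminals. All paths have even length. Form a set $P^a$ from the doubled edges and from alternate edges of every cycle and path. On a path, choose the edges that miss its $a$-terminal if it has one, and its $c$-terminal otherwise.

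Then $P^a$ is an $m'$-matching for $m'=m_aa+(n-m_a)c$. It is unique by the case $r=1$. A cycle would allow two choices, so $o(P)=0$. Define $P^b$ and $P^c$ by cyclic symmetry. On each path, both sets of alternate edges occur among $P^a,P^b,P^c$. Hence $P(\eta)$ is $2$ if $\eta$ lies in all three sets, $0$ if it lies in none, and $1$ otherwise. This determines $P$.

\emph{Existence.} A weight $w$ of degree $n-2$ or $n-1$ satisfies some, but not all, of the inequalities $w_p\geq m_p$. So it satisfies exactly one of
\[
\text{(A) } w_a\geq m_a,\ w_c<m_c;\qquad \text{(B) } w_b\geq m_b,\ w_a<m_a;\qquad \text{(C) } w_c\geq m_c,\ w_b<m_b .
\]
At $(abc,w)$, omit the edge to $w+b$, $w+c$ or $w+a$ in case (A), (B) or (C), respectively. Give the other two edges multiplicity one.

Condition (A) does not involve $w_b$, and similarly for (B) and (C). So at a white vertex $z$ the omitted edge is the one to $(abc,z-b)$, $(abc,z-c)$ or $(abc,z-a)$, according to the case of $z$, provided that edge exists. Thus interior white vertices have sum $2$. A vertex $z\neq(n-1)b$ on the side $ab$ has sum $1$ if $z_a\geq m_a$, that is, if it is a terminal, and sum $2$ otherwise. The other sides are symmetric.

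The chosen edges at black vertices of case (A) form disjoint segments, possibly of length zero. There is one segment starting from each $a$-terminal, and $z_b$ is constant along it. The same holds for (B) and (C). Every path is therefore the union of the two segments starting from its ends. These segments meet, so the ends are not $p$-terminals for the same $p$. Hence $P$ is an $m$-matching.

\emph{Exponents.} The edge from $(abc,w)$ to $w+b$ has $\ell(\eta)=f=w+a+c$. It is omitted exactly when $f_a>m_a$ and $f_c\leq m_c$. A label $f\neq m$ satisfies exactly one of the three cyclic versions of this condition, and $m$ satisfies none. So the first sum in \eqref{gP} contains $m$ three times and every other inner label twice. It contains a label $f$ on the side $ab$ once if $f_a>m_a$, and otherwise not at all. It follows that $g(P)=\alpha_m$.
\end{proof}

\subsection{The moves of a flip}
The definitions of $m$-matchings, heights and $o$ apply to every graph $\Gamma$ that occurs during a flip inside $\Pi$. The terminals stay in place. Define $g(P)$ on the bounded faces by \eqref{gf}. We obtain a pair for the matrix of bounded faces,
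\[
\cD(\Gamma)=\Bigl(g(P_0),\ \sum_{P\in\cP(\Gamma)}(u^d+u^{-d})^{o(P)}\,y^{e(P)}\Bigr).
\]
By \eqref{gBe}, its equivalence class does not depend on $P_0$.

\begin{Lemma}\label{move}
A move {\rm(M2)} does not change $\cD$. If $\Gamma'$ is obtained from $\Gamma$ by a square move at the face $k$, then $\cD(\Gamma)$ is equivalent to $\mu_k^*\cD(\Gamma')$.
\end{Lemma}

\begin{proof}
Contracting a bivalent vertex gives a bijection of matchings, which preserves paths, cycles and heights. Each adjacent face loses two edges of total multiplicity $r$, so \eqref{gf} is unchanged. This proves the first claim.

For the square move put $z_i=w+p_i$ and $f_i=w+p_i+p_{i+1}$. After reflecting the numbering if necessary, the arrows of $\Gamma$ at $k$ are $f_1\to k\to f_2$ and $f_3\to k\to f_4$. They are reversed in $\Gamma'$. The two graphs differ in six edges, which we call \emph{local}.

Fix the multiplicities of all other edges. This prescribes the sum $s_i$ of the local edges at $z_i$. Unless $0\leq s_i\leq r$ and $\sum s_i=2r$, neither graph has a solution. Let $t_i$ and $t_i'$ be the multiplicities of the edge between $k$ and $f_i$ in $\Gamma$ and $\Gamma'$. The remaining two local edges have multiplicities $s_2,s_4$ in $\Gamma$ and $s_1,s_3$ in $\Gamma'$. The vertex conditions are
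\begin{align*}
t_4+t_1&=s_1,& t_1+t_2&=r-s_2,& t_2+t_3&=s_3,& t_3+t_4&=r-s_4,\\
t'_4+t'_1&=r-s_1,& t'_1+t'_2&=s_2,& t'_2+t'_3&=r-s_3,& t'_3+t'_4&=s_4 .
\end{align*}
Put $\lambda=s_1+s_3-r=r-s_2-s_4$. By \eqref{gf}, $g_k=\lambda$ in $\Gamma'$ and $g_k=-\lambda$ in $\Gamma$. Given an integer solution $P'$ in $\Gamma'$, define an integer solution $P'^{\flat}$ in $\Gamma$ by
\[
(t_1,t_2,t_3,t_4)=(t_3'+\lambda,\ t_4',\ t_1'+\lambda,\ t_2').
\]
Comparing the local edges on $f_1$ and on $f_2$ gives
\[
(t_1'+s_1)-(t_1+s_2)=0,\qquad (t_2'+s_3)-(t_2+s_2)=\lambda ,
\]
and $f_3,f_4$ are symmetric. Hence $g(P'^\flat)=\varphi g(P')$.

Measure heights over $P_0'$ and $P_0'^\flat$. Away from $k$ they depend only on the non-local edges. At $k$, the equality $t_2=t_4'$ gives $e_k(P'^\flat)=e_{f_2}+e_{f_4}-e_k(P')$. Hence $e(P'^\flat)=\psi e(P')$. It remains to prove, for each choice of the non-local multiplicities, that
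\begin{equation}\label{local}
\sum_P(u^d+u^{-d})^{o(P)}y^{e(P)}=\sum_{P'}(u^d+u^{-d})^{o(P')}y^{e(P'^\flat)}E^d_\lambda(y_k).
\end{equation}

The numbers of nonnegative solutions in $\Gamma$ and in $\Gamma'$ are
\[
1+\min(s_1,s_3,r-s_2,r-s_4)\quad\text{and}\quad1+\min(s_2,s_4,r-s_1,r-s_3).
\]
Both exceed $1$ only if $r=2$ and all $s_i=1$. In that case $\lambda=0$. On each side the two solutions join the $z_i$ as $12|34$ and as $14|23$, and $\flat$ matches solutions with the same pairing. So \eqref{local} holds.

In all other cases with $r=2$, at most two $s_i$ are odd. All solutions on both sides then connect the non-local edges in the same way. So the path condition holds for all of them or for none, and their cycles differ only by the boundary of $k$ itself. For $r=1$ there is no such condition.

Suppose the solution $P'$ is unique. Then $\min(t_1',t_3')=\min(t_2',t_4')=0$. The solutions in $\Gamma$ arise from $P'^\flat$ by raising $e_k$ by $j=0,\dots,\lambda$. The boundary of $k$ is a cycle exactly when $\lambda=2$ and $j=1$. Since
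\[
E^d_0=1,\qquad E^d_1=1+t,\qquad E^d_2=1+(u^d+u^{-d})t+t^2,
\]
we obtain \eqref{local}.

Suppose finally that the solution $P$ is unique. Then $P=P'^\flat$ for the solution $P'$ with $\min(t_2',t_4')=0$. The solutions in $\Gamma'$ arise from $P'$ by lowering $e_k$ by $j=0,\dots,-\lambda$, and $\psi$ turns lowering into raising. As before, their sum contributes the factor $E^d_{-\lambda}(y_k)$, which cancels $E^d_\lambda(y_k)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf2}

Let $\cD_T$ be the pair for $\wt B^T$ defined like $\cD(\Gamma_\Pi)$, but with the full vector \eqref{gP} as first member. By Lemma \ref{ear}, it does not depend on $\Pi$. By Lemma \ref{adm}, the variable $X_m$ has a lifted pair, for which we take $\wt l=m$.

\begin{Proposition}\label{lift}
The lifted pair of $X_m$ is equivalent to $\cD_T$.
\end{Proposition}

\begin{proof}
We use induction on the number of flips from $T$ to $T'$. If there are none, this is Lemma \ref{base}. Otherwise let the first flip take $T$ to $T_1$, and assume the claim for $T_1$.

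There are arbitrarily large polygons $\Pi$ having no lift of the flipped arc as a side. They are polygons of both $\wt T$ and $\wt T_1$. Choose one so large that the following sets, together with their neighbours, consist of inner labels: the supports of $\cD_T$, of $\cD_{T_1}$, and of the successive pull-backs of $\cD_{T_1}$ along this flip.

The mutations in quadrilaterals outside $\Pi$ then do not act on these pairs. The other mutations are finitely many square moves inside $\Pi$, and their pull-backs can be computed with the matrix of bounded faces. Lemma \ref{move} shows that the pull-back of $\cD_{T_1}$ is equivalent to $\cD_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lift} and Lemma \ref{finite}, $\sum_P2^{o(P)}y^{e(P)}$ is a Laurent monomial times an $F$-polynomial of a finite skew-symmetric matrix. Such a polynomial has constant term $1$ \cite[Theorem 1.7]{DWZ}. Distinct matchings have distinct heights, so (1) follows.

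Take $P_0=P_-$. By \eqref{gBe}, the valuation \eqref{val} is $v(P)=Q_{g(P_-)}(e(P))$. Theorem \ref{cover}(2) now shows that the pair of $X_m$ is equivalent to
\[
\Bigl(\pi g(P_-),\ \sum_P(u^d+u^{-d})^{o(P)}\,u^{v(P)}\,y^{\pi e(P)}\Bigr).
\]
By Lemma \ref{pair},
\[
X_m=\sum_P(u^d+u^{-d})^{o(P)}\,u^{v(P)}\,X^{\wh g+\wh B\pi e(P)}
\]
for some $\wh g$ extending $\pi g(P_-)$. To find its frozen part, set $u=1$. The separation formula \cite[Corollary 6.3]{FZ4} gives
\[
x^{\wh g}=x^{\pi g(P_-)}\Big/\textstyle\bigoplus_P(y^T)^{\pi e(P)} .
\]
Hence $X^{\wh g+\wh B\pi e(P)}=X^T(P)$, and (2) follows.
\end{proof}

\section{Remarks on related work}\label{remarks}

\subsection{The valuation of Huang}
The valuation \eqref{val} depends on $G_+$, although the sum in Theorem \ref{main} does not. For $n=2$ it need not agree term by term with the valuation $v_H$ of \cite{H}, which orders the crossings along the arc. However, $v_H$ has a closed form of the same shape.

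Let $P$ be a perfect matching of the snake graph $G_{T,\gamma}$, and let $\tau_s$ be the label of the diagonal of its $s$-th tile. No side of that tile is labelled $\tau_s$. Count the edges of $P$ labelled $\tau_s$ with sign $+1$ if they come after that tile and $-1$ if they come before it. Subtract the same signed count for the other diagonals labelled $\tau_s$, and call the result $\kappa_s(P)$.

The recursion of \cite{H} says that $v_H(P_-)=0$, and that a twist raising the height at tile $s$ increases $v_H$ by $d\,\kappa_s(P)$. Let $J(P)$ be the set of tiles enclosed by the symmetric difference of $P$ and $P_-$.

\begin{Proposition}\label{huang}
We have $v_H(P)=\frac d2\sum_{s\in J(P)}\bigl(\kappa_s(P)+\kappa_s(P_-)\bigr)$.
\end{Proposition}

\begin{proof}
Raising the height at tile $t$ changes the number of edges labelled $\tau_s$ by $\pm b^T_{\tau_s\tau_t}$, with a sign independent of $s$ and $t$. So it changes $\kappa_s$ by $\sigma_{st}=\pm\sgn(t-s)\,b^T_{\tau_s\tau_t}$. This is symmetric in $s,t$ and vanishes for $s=t$. All matchings are connected by twists, so the right side of the claimed formula equals
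\[
d\Bigl(\sum_{s\in J(P)}\kappa_s(P_-)+\sum_{s<t\text{ in }J(P)}\sigma_{st}\Bigr).
\]
This vanishes at $P_-$ and satisfies the recursion.
\end{proof}

\subsection{Sources of the method}
Fixing the variable and changing the initial seed is the strategy of \cite{Sp} and \cite{H}. Lemma \ref{move} is a quantum form of the urban renewal used in \cite{Sp}. For $n=2$ our matchings are those of Carroll and Price; see \cite{Pr}.

Double dimers with tripartite connections were studied in \cite{KW}, and they compute twists of quadratic Grassmannian cluster variables in \cite{EMW}. The weight $u+u^{-1}$ for a cycle is the usual one in quantum dimer models \cite{DK}.

Compatible orderings of strands are used in \cite{CKKO} to prove positivity for quantum traces of loops. For skew-symmetric $B$ and free abelian $G$, Theorem \ref{cover} is an elementary counterpart of torus localization in Donaldson--Thomas theory \cite{De}.

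\subsection{What is not proved}
For $n=2$ and $\Sigma$ unpunctured, Theorem \ref{main} covers all cluster variables and all seeds. In general it covers the variables and seeds of the triangulations considered in Section \ref{graphs}. For $n\geq3$ there are other cluster variables. When such a variable is reached by an admissible sequence, Theorem \ref{cover} reduces its expansion to the case of a polygon, but we give no matching formula for it.

Theorem \ref{cover} also shows that quantum positivity descends along admissible sequences in any covering with left-orderable group. It does not settle the positivity conjecture for all skew-symmetrizable matrices.

\end{document}
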